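\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{The steady state of internal aggregation with evaporation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Particles are released at the origin of $\Z^d$ at rate $\lambda$. Each one walks
at random to the first vacant site, stays for an exponential time of mean one,
and evaporates. We prove that the stationary cluster is close to the ball of
volume $\lambda$, and we find the exact order of the error. If the ball has
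radius $R$, the expected size of the symmetric difference is of order
$R\sqrt{\log R}$ for $d=2$ and $R^{d-1}$ for $d\ge3$. For $d\ge 3$ we also show
that the density of holes at depth $h$ is asymptotic to an explicit multiple of
$h^{-2}$, and that the hole nearest to the source lies at distance of order
$R^{d/(2d-2)}$.
\end{abstract}

\section{A Cluster In Steady State}

Internal diffusion limited aggregation builds a remarkably round cluster out of
particles that never leave. This article asks how much of the roundness survives
when the particles have finite lifetimes, so that the whole cluster must be
rebuilt over and over. Fix $d\ge2$ and $\lambda>0$. \emph{Internal aggregation
with evaporation} is the continuous-time Markov chain $(A_t)$ on finite subsets
of $\Z^d$ with two kinds of transitions:
\begin{itemize}
\item at rate $\lambda$, a simple random walk is run from the origin, and the
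first site it visits outside $A_t$ is added to $A_t$;
\item each site of $A_t$ is removed at rate $1$.
\end{itemize}
The walks take no time. One may picture a car park with a single gate, where
drivers cruise at random, take the first free space, and leave some time later.
Departures open holes behind the boundary, and the holes intercept drivers who
would otherwise have reached it.

Let $A$ have the stationary distribution. Its size is Poisson with mean
$\lambda$, so we compare it with $B_R=\{x\in\Z^d:|x|<R\}$, where
$\lambda=\omega_dR^d$ and $\omega_d$ is the volume of the unit ball. Put
\[
w=\begin{cases}\sqrt{\log R},&d=2,\\ 1,&d\ge3.\end{cases}
\]
Our main result identifies $w$ as the width of the boundary layer. Here and
below, $c$ and $C$ are positive constants depending only on $d$, and $R$ is
sufficiently large.

\begin{theorem}\label{t.main}
In every dimension $d\ge2$,
\[
c\,wR^{d-1}\le \E|A\sd B_R|\le C\,wR^{d-1}.
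\]
\end{theorem}

The upper bound comes from estimates on individual sites. Write
$h=h(x)=\bigl||x|-R\bigr|$.

\begin{theorem}\label{t.profile}
Let $x\in\Z^d$ satisfy $h\ge w$.
\begin{itemize}
\item[i.] If $x\notin B_R$, then $\PP(x\in A)\le Cw^2e^{-c\sqrt{h/w}}$.
\item[ii.] If $x\in B_R$, then $\PP(x\notin A)\le C(w/h)^2\log(eh/w)$. If also
$|x|\ge R/2$, then $\PP(x\notin A)\ge c/h^2$.
\end{itemize}
\end{theorem}

By part i and a union bound, $A\subset B_{R+Cw\log^2R}$ with probability tending
to $1$. No comparable statement holds on the inside. For $d\ge3$ we can describe
the holes more precisely. Let $G(0)$ be the expected number of visits of simple
random walk to its starting point.

\begin{theorem}\label{t.holes}
Let $d\ge3$.
\begin{itemize}
\item[i.] For $x\in B_R$ with $h\to\infty$ and $h/R\to0$,
\[
\PP(x\notin A)=(1+o(1))\,\frac{G(0)}{d\,h^2}.
\]
\item[ii.] The random variable $R^{-d/(2d-2)}\min\{|x|:x\notin A\}$ is bounded
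away from $0$ and $\infty$ in probability as $R\to\infty$.
\end{itemize}
\end{theorem}

\subsection{Comparison with growth and storage models}

Without evaporation the process is internal diffusion limited aggregation
(IDLA), introduced by Meakin and Deutch \cite{MD} and by Diaconis and Fulton
\cite{DF}. Lawler, Bramson and Griffeath \cite{LBG} proved that its limit shape
is a ball. The boundary stays within $O(\log R)$ of the sphere for $d=2$
\cite{JLS1}, and within $O(\sqrt{\log R})$ for $d\ge3$ \cite{AG,JLS2}. These
proofs rely on the fact that a site which has been visited stays occupied, so
that the cluster contains a ball of nearly full radius. By
Theorem~\ref{t.holes}, evaporation destroys this property. In three dimensions
the largest occupied ball about the origin has radius of order only $R^{3/4}$.

If the walk is replaced by a scan of the sites $1,2,3,\dots$, one obtains the
classical $M/M/\infty$ storage process. Its wasted space was studied by Coffman,
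Kadota and Shepp \cite{CKS} and by Aldous \cite{Al}. Theorem~\ref{t.main}
answers the corresponding question for a diffusive search in $\Z^d$. We know of
no earlier statement of this question, and of no earlier shape theorem for the
model.

\subsection{Idea of the proof}

Let $p(x)=\PP(x\in A)$, and let $U(x)$ be the mean number of steps taken out of
$x$ per unit time. In equilibrium, the sum of any test function over the cluster
has zero mean drift. This gives the exact equation $\Delta U=p-\lambda\delta_0$.
(Ganguly, Levine, Peres and Propp \cite{GLPP} compute the drift of such a sum
from the stopped Green function in the same way, to locate the stationary
interface of competitive erosion.) We need a second relation, saying that $p$ is
near $1$ where $U$ is large. It would fail if the traffic through a site came in
rare bursts.

Bursts are excluded by a variance bound, Theorem~\ref{t.var}. Adding one
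particle to the cluster adds a single random walk to all future traffic, and
that walk is independent of the unperturbed process. The variance is therefore
controlled by a Green function. This Green function depends on how far the
cluster protrudes beyond the sphere, which is what we want to estimate. We call
the unknown distance $m$ and carry it through the argument. The outcome is
$m\le C\sqrt{wm}$, and hence $m\le Cw$.

\subsection{The steady traffic heuristic}

Suppose that $d\ge3$ and that walkers reach a deep site $x$ at a steady rate.
Each of them visits $x$ about $G(0)$ times, so this rate is $U(x)/G(0)$. Since
$x$ is vacated at rate $1$, one expects
\[
\Delta U=p\approx\frac{U}{U+G(0)} .
\]
Where $U$ is large this reads $\Delta U\approx1$. Near the sphere it gives
$U\approx dh^2$, and so $1-p\approx G(0)/(dh^2)$. The proofs do not use this
approximation.

\section{Basic properties of the dynamics}

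\subsection{Formal definition}\label{s.def}

Take a Poisson process of rate $\lambda$ on the time axis, and attach to each of
its points an independent infinite simple random walk from $0$. Give each site
an independent Poisson process of rate $1$, whose points we call \emph{rings}.
A ring vacates its site if the site is occupied. A walker follows its path to
the first vacant site and \emph{settles} there. We say that it \emph{reaches}
every site of its path up to and including that one.

The construction is monotone. Suppose that $D\subset D'$ and that a walker
settles at $y$ when the state is $D$. Then either $y\in D'$, or the same walker
settles at $y$ when the state is $D'$. So removing particles from the initial
state, or adding rings, can only shrink all later states.

The size $|A_t|$ is an $M/M/\infty$ queue. The processes started from
$\emptyset$ at times $-n$ therefore increase to a stationary process
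$(A_t)_{t\in\mathbb R}$, with $|A_t|$ Poisson of mean $\lambda$. The chain is
irreducible, so its stationary distribution is unique. Unless an initial state
is indicated, $(A_t)$ is this stationary process and $A=A_0$.

\subsection{Notational conventions}

Unnumbered constants may change between occurrences. We write $(S_n)$ for simple
random walk, with law $\mathbf P_x$ and expectation $\mathbf E_x$, and
\[
\Delta f(x)=\frac1{2d}\sum_{y\sim x}\bigl(f(y)-f(x)\bigr).
\]
Thus $\Delta|x|^2=1$. For finite $D$, the symmetric function $G_D(x,y)$ is the
expected number of visits to $y$ made by a walk from $x$ before it leaves $D$.
It vanishes unless $x,y\in D$. Let $H_D$ be the law of the first site outside
$D$ visited by a walk from $0$.

We use the Mecke formula \cite[Theorem 4.1]{LaP} for the rings. It says that the
expected sum of a nonnegative functional over the points of a Poisson process
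is the integral, against the intensity, of its expectation with one point added.

\subsection{The balance equation}

Define
\[
p(x)=\PP(x\in A),\qquad U(x)=\lambda\,\E\, G_A(0,x).
\]

\begin{lemma}\label{l.balance}
We have $p(x)=\lambda\E H_A(x)>0$ and
\begin{equation}\label{e.balance}
\Delta U=p-\lambda\delta_0 .
\end{equation}
For fixed $\lambda$, both $p$ and $U$ decay faster than exponentially.
Furthermore,
\begin{equation}\label{e.window}
\PP(x\in A_t\text{ for some }t\in[0,s])\le(1+s)p(x).
\end{equation}
\end{lemma}

\begin{proof}
The site $x$ is filled at mean rate $\lambda\E H_A(x)$ and vacated at mean rate
$p(x)$. These rates agree by stationarity, which also gives \eqref{e.window}.
Positivity follows from irreducibility. Decomposing according to the last step
of the walk gives $\Delta G_D(0,\cdot)=H_D-\delta_0$, and taking expectations
yields \eqref{e.balance}. Finally, $H_A(x)$ and $G_A(0,x)$ vanish unless
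$|A|\ge|x|$, and $G_A(0,x)\le G_A(x,x)\le C\log(2+|A|)$ by Lemma~\ref{l.diag}.
The decay follows from the Poisson tail of $|A|$.
\end{proof}

We compare $U$ with a function that Levine and Peres \cite{LP} use for the
divisible sandpile. By \cite[Theorems 4.3.1 and 4.4.4]{LL} there is a function
$g$ with $\Delta g=-\delta_0$ and $g(x)=\bar g(|x|)+O(|x|^{-d})$, where
\[
\bar g(r)=-\frac2\pi\log r\quad(d=2),\qquad
\bar g(r)=\frac{2r^{2-d}}{(d-2)\omega_d}\quad(d\ge3).
\]
For $d\ge3$ it is the Green function of $\Z^d$. Let
\[
\gamma(x)=|x|^2+\lambda g(x)-R^2-\lambda\bar g(R),
\qquad\text{so that}\qquad \Delta\gamma=1-\lambda\delta_0 .
\]
The function $r^2+\lambda\bar g(r)$ has derivative zero at $R$ and second
derivative $2+2(d-1)(R/r)^d$. Hence
\begin{equation}\label{e.gamma}
h^2-C\le\gamma(x)\le Ch^2+C\qquad\text{for }R/3\le|x|\le2R,
\end{equation}
and $\gamma(x)=(d+o(1))h^2$ when $h\to\infty$ and $h/R\to0$.

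\begin{lemma}\label{l.lower}
On $B_R$ we have $U\ge\gamma-C$ and $U\ge h^2/4-C$.
\end{lemma}

\begin{proof}
We have $\Delta(U-\gamma)=p-1\le0$, and $U-\gamma\ge-C$ on the outer boundary of
$B_R$. The minimum principle gives the first claim. The second follows for
$|x|\ge R/3$ from \eqref{e.gamma}. The function $U-|x|^2$ is also superharmonic,
and it is at least $R^2/3-CR\ge R^2/4$ on the outer boundary of $B_{R/3}$. This
covers $|x|<R/3$.
\end{proof}

\subsection{Organization of the proofs}

Section~\ref{s.prov} introduces the length $m$ and proves that $m\le Cw$,
assuming two lemmas about occupation probabilities. Section~\ref{s.var} contains
the variance bound, from which the two lemmas are derived in
Section~\ref{s.occ}. Theorems~\ref{t.main}--\ref{t.holes} are proved in
Section~\ref{s.main}. Three estimates for simple random walk are proved in the
appendix.

\section{A provisional version of the outer bound}\label{s.prov}

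\subsection{The protrusion length}

\begin{definition}
For real $k\ge1$ let $\tau_k$ be the exit time of $(S_n)$ from $B_{R+k}$, and set
\[
\varphi(k)=\sup_{|x|\le R+k/2}\mathbf E_x\Bigl[\min_{0\le n\le\tau_k}p(S_n)\Bigr].
\]
The \emph{protrusion length} $m$ is the least number $m\ge w$ such that
\begin{equation}\label{e.m}
\varphi(k)\le\exp\bigl(1-\sqrt{k/m}\bigr)\qquad\text{for all }k\ge1.
\end{equation}
Put $\mu=\sqrt{wm}$, so that $1\le w\le\mu\le m$.
\end{definition}

The length $m$ is finite because $\varphi(k)\le\sup_{|z|\ge R+k}p(z)$, which is
at most $1$ and decays faster than exponentially. No constant below depends on
$m$.

The first of our two lemmas says that a site which is seldom occupied carries
little traffic.

\begin{lemma}\label{l.out}
If $p(x)\le1/4$, then
\[
U(x)\le Cw\,p(x)\Bigl(h+m\log^2\frac e{p(x)}\Bigr).
\]
\end{lemma}

The second says that holes are rare at depths beyond $\mu$.

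\begin{lemma}\label{l.in}
If $x\in B_R$ and $h\ge\mu$, then $1-p(x)\le C(\mu/h)^2\log(eh/\mu)$.
\end{lemma}

Both are proved in Section~\ref{s.occ}. The rest of this section uses them to
prove the following result, in which
\[
M(k)=\sup\{U(z):|z|\ge R+k\}\qquad(k\ge0).
\]

\begin{theorem}\label{t.prov}
For all $k\ge0$ we have $M(k)\le C\mu^2e^{-c\sqrt{k/\mu}}$. Moreover,
$m\le Cw$.
\end{theorem}

Away from the origin, $U$ is strictly subharmonic and tends to zero. So $M(k)$
is attained at a point $z$ with $R+k\le|z|<R+k+1$.

\subsection{Linear and quadratic growth}

\begin{lemma}\label{l.lip}
For $s\ge2$ and $x\in B_{R+s}$,
\[
U(x)\le\gamma(x)\one_{B_R}(x)+M(s)+C\mu\,(R+s+1-|x|).
\]
In particular, $M(0)\le M(s)+C\mu s$.
\end{lemma}

\begin{proof}
Let $v=U-\gamma\one_{B_R}$. By \eqref{e.balance} and \eqref{e.gamma} we have
$\Delta v\ge-q$, where
\[
q=(1-p)\one_{B_{R-1}}+C\,\one_{B_{R+1}\setminus B_{R-1}} .
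\]
Stopping a walk from $x$ on leaving $B_{R+s}$ gives
\[
v(x)\le M(s)+\sum_zG_{B_{R+s}}(x,z)\,q(z).
\]
Divide $\Z^d$ into the shells $a\le|z|<a+1$, $a=0,1,\dots$. By
Lemma~\ref{l.in}, the maxima of $q$ over the shells add up to at most $C\mu$. By
Lemma~\ref{l.shell}, the Green function has total mass at most $C(R+s+1-|x|)$ on
each shell.
\end{proof}

The next lemma is the usual nondegeneracy argument for the obstacle problem.

\begin{lemma}\label{l.quad}
Let $\eta,s>0$, and suppose that $D=\{y:|y-z|<s\}$ does not contain the origin.
If $p(y)\ge\eta$ for every $y\in D$ with $U(y)\ge U(z)$, then some $y$ with
$|y-z|<s+1$ satisfies $U(y)\ge U(z)+\eta s^2/2$.
\end{lemma}

\begin{proof}
Let $y$ maximize $F(y)=U(y)-\frac\eta2|y-z|^2$ over $D$ and its outer boundary.
Then $U(y)\ge F(y)\ge U(z)$. If $y\in D$, then $\Delta F(y)\ge\eta/2>0$, which
is impossible at a maximum. So $s\le|y-z|<s+1$.
\end{proof}

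\subsection{Proof of Theorem~\ref{t.prov}}

We begin with $M(0)$. Let $s\ge2$, and let $z$ attain $M(s)$. Consider the ball
of radius $s-1$ about $z$. Its points have $h\le2s$. By Lemma~\ref{l.out}, those
with $p\le1/4$ have $U\le C_1w(s+m)$. If $M(s)>C_1w(s+m)$, then
Lemma~\ref{l.quad} applies with $\eta=1/4$ and gives
\[
M(0)\ge M(s)+(s-1)^2/8 .
\]
This contradicts Lemma~\ref{l.lip} when $s=C_2\mu$ with $C_2$ large. For that
$s$, therefore, $M(s)\le C_1w(s+m)\le C\mu^2$. Another use of Lemma~\ref{l.lip}
gives $M(0)\le C_3\mu^2$ for some $C_3\ge1$.

Next let $K$ be a large constant, and put
\[
k_i=K\mu(i+1)^2,\qquad t_i=2^{-i}C_3\mu^2 .
\]
We show by induction that $M(k_i)\le t_i$. The case $i=0$ is done. Suppose that
$M(k_i)\le t_i$ but $M(k_{i+1})>t_{i+1}$, and let $z$ attain $M(k_{i+1})$. Set
\[
s=K\mu(i+1),\qquad \eta=\frac{t_i}{s^2}=\frac{2^{-i}C_3}{K^2(i+1)^2}.
\]
For large $K$ we have $\eta\le1/4$ and $\log(e/\eta)\le C(i+1)\log K$. If
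$|y-z|<s$, then $h(y)\le6K\mu(i+1)^2$. Suppose that such a $y$ has $p(y)<\eta$.
The function $p\log^2(e/p)$ increases on $(0,1/4]$, so Lemma~\ref{l.out} gives
\[
U(y)\le C\eta\,(i+1)^2\bigl(Kw\mu+wm\log^2K\bigr)
\le C\,\frac{K+\log^2K}{K^2}\,t_i\le t_{i+1}<U(z),
\]
provided that $K$ is large, independently of $i$. Thus Lemma~\ref{l.quad}
applies. Since $s+1\le k_{i+1}-k_i$, it gives $M(k_i)\ge U(z)+t_i/2>t_i$. This
contradiction completes the induction and proves the first assertion.

It remains to estimate $\varphi(k)$. Let $k\ge16\mu$ and $|x|\le R+k/2$. Run a
walk from $x$ until it first arrives at a point $z$ with $|z|\ge R+3k/4$.
Restart the clock, and let $\tau$ be the exit time from the ball of radius $k/8$
about $z$. This ball lies in $B_{R+k}$. Neither the ball nor its outer boundary
meets $B_{R+k/2}$. By \eqref{e.balance},
\[
\mathbf E_z\sum_{n<\tau}p(S_n)=\mathbf E_zU(S_\tau)-U(z)\le M(k/2).
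\]
On the event $\tau\ge\mu k$, the least term of the sum is at most $1/(\mu k)$
times the sum. The maximal form of Azuma's inequality gives
$\mathbf P_z(\tau<\mu k)\le Ce^{-ck/\mu}$. Hence
\[
\varphi(k)\le\frac{M(k/2)}{\mu k}+Ce^{-ck/\mu}\le Ce^{-c\sqrt{k/\mu}} .
\]
As $\varphi\le1$, there is a constant $C_4\ge1$ such that \eqref{e.m} holds with
$C_4\mu$ in place of $m$. Minimality of $m$ gives $m\le C_4\sqrt{wm}$. Since $m$
is finite, $m\le C_4^2w$. \qed

\section{The variance of the traffic}\label{s.var}

Fix a site $x$, and let
\[
r(D)=\lambda G_D(0,x),\qquad I_\delta=\int_0^\delta r(A_t)\,dt .
\]
Thus $r(D)$ is the rate at which steps are taken out of $x$ in state $D$, and
$\E I_\delta=\delta U(x)$. By Lemma~\ref{l.diag}, $I_\delta$ has moments of all
orders. Define $b(k)=k^2\log R$ for $d=2$ and $b(k)=k$ for $d\ge3$. In both
cases $b(k)\le w^2k^2$ for $k\ge1$. This section proves our main technical
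result.

\begin{theorem}\label{t.var}
For every $x\in\Z^d$ and $\delta>0$,
\[
\Var I_\delta\le C\delta\,p(x)\,b\Bigl(h+m\log^2\frac e{p(x)}\Bigr).
\]
\end{theorem}

\subsection{The effect of one extra particle}

Write $\E_D$ for expectation from the initial state $D$. For $y\notin D$ put
\[
d_t(D,y)=\E_{D\cup\{y\}}r(A_t)-\E_Dr(A_t),\qquad
J(D,y)=\int_0^\infty d_t(D,y)\,dt .
\]
Monotonicity gives $d_t\ge0$. Let $V_s=\bigcup_{0\le t\le s}A_t$, and let $\xi$
be an independent exponential variable of mean one. The coupling in the next
proof adapts the exchange of walkers that underlies the abelian property
\cite{DF}.

\begin{lemma}\label{l.extra}
We have $J(D,y)\le\E_D\,G_{V_\xi}(y,x)$.
\end{lemma}

\begin{proof}
Run $(A_t)$ from $D$, and let $(S_n)$ be an independent walk from $y$. We build
the process started from $D\cup\{y\}$ as $A_t\cup\{Y_t\}$ for $t<\xi$, where
$Y_0=y$ and $Y_t\notin A_t$. At time $\xi$ the extra particle evaporates, and
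from then on the two processes agree.

Before time $\xi$, a walker of the smaller process that settles away from
$Y_{t-}$ has not met $Y_{t-}$. It does the same in the larger process. A walker
that settles at $Y_{t-}$ must continue in the larger process. Let it follow the
unused part of $(S_n)$ until it leaves $A_t=A_{t-}\cup\{Y_{t-}\}$, and call the
endpoint $Y_t$. This gives the larger process the correct transition rates.

The additional steps of the larger process form an initial segment of $(S_n)$,
and each of them is taken from a site of $V_\xi$. The expected number taken from
$x$ is $J(D,y)$. Since $(S_n)$ is independent of $V_\xi$, the lemma follows.
\end{proof}

\subsection{Summing over transitions}

Let $V=V_{1+\xi}$ for the stationary process, and put
\[
\sigma^2(x)=\E\sum_yG_V(x,y)^2 .
\]

\begin{lemma}\label{l.doob}
We have $\Var I_\delta\le3\delta\sigma^2(x)$.
\end{lemma}

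\begin{proof}
For $s\le\delta$, the conditional expectation of $I_\delta$ given
$(A_t)_{t\le s}$ is
\[
\int_0^{s_+}r(A_t)\,dt+f_s(A_s),\qquad\text{where}\quad
f_s(D)=\int_{(-s)_+}^{\delta-s}\E_Dr(A_t)\,dt .
\]
This is a square integrable martingale of locally finite variation. It tends to
$\E I_\delta$ as $s\to-\infty$, because the chain converges to equilibrium. So
$\Var I_\delta$ is the expected sum of the squares of its jumps.

A transition at time $s$ between $D$ and $D\cup\{y\}$, in either direction,
causes a jump of absolute value
\[
j_s=\int_{(-s)_+}^{\delta-s}d_t(D,y)\,dt .
\]
Since $d_t\ge0$, we have $j_s\le J(D,y)$ and
$\int_{-\infty}^\delta j_s\,ds=\delta J(D,y)$. The mean rate of each transition
does not depend on $s$. Therefore
\begin{equation}\label{e.two}
\frac{\Var I_\delta}{\delta}\le
\E\sum_{y\in A}J(A\setminus\{y\},y)^2+\lambda\,\E\sum_{y\notin A}H_A(y)J(A,y)^2 .
\end{equation}

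Let $\psi_y(D)=\E_D[G_{V_\xi}(y,x)^2]$. By Lemma~\ref{l.extra}, Jensen's
inequality and monotonicity,
\[
J(D,y)^2\le\psi_y(D\cup\{y\}).
\]
So the first term of \eqref{e.two} is at most $\sum_y\E\psi_y(A)\le\sigma^2(x)$.

The second term is at most the expected sum of $\psi_y(A_t)$ over the pairs
$(t,y)$ for which a walker settles at $y$ at time $t\in(0,1]$. Let $n_y$ be the
number of rings at $y$ in $(0,1]$. There are at most $1+n_y$ such times for the
site $y$. For each of them, $\bigcup_{t\le u\le t+\xi}A_u\subset V$. By the
Markov property, the second term is at most
\[
\sum_y\E\bigl[(1+n_y)\,G_V(y,x)^2\bigr].
\]
Adding a ring can only shrink $V$, so the Mecke formula gives
$\E[n_yG_V(y,x)^2]\le\E[G_V(y,x)^2]$. The second term is thus at most
$2\sigma^2(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.var}}

Give a lattice path of length $n$ the weight $(2d)^{-n}$. Then $\sigma^2(x)$ is
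a sum over ordered pairs of paths $(\alpha,\beta)$ from $x$ with a common
endpoint. Each pair contributes the product of its two weights and of
$\PP(\alpha\cup\beta\subset V)$. By \eqref{e.window},
\begin{equation}\label{e.minp}
\PP(\alpha\cup\beta\subset V)\le3\min_{z\in\alpha\cup\beta}p(z).
\end{equation}
Let $L=\log(e/p(x))\ge1$ and $k_i=2^i(2h+mL^2)$, and write $D_i=B_{R+k_i}$. For
$z\in D_i$ with $R+k_i-|z|\le2k_i$, Lemma~\ref{l.l2} gives
\begin{equation}\label{e.l2}
\sum_yG_{D_i}(z,y)^2\le Cb(k_i).
\end{equation}
This applies to $z=x$. So the pairs contained in $D_0$ contribute at most
$Cp(x)b(k_0)$.

Every other pair lies in $D_{i+1}$, but not in $D_i$, for exactly one $i\ge0$.
At the cost of a factor $2$, assume that $\alpha$ leaves $D_i$. Cut $\alpha$ at
its first point $z$ outside $D_i$, and keep only the initial piece in the
minimum \eqref{e.minp}. These pairs contribute at most
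\[
6\,\varphi(k_i)\sup_{z\notin D_i}\sum_yG_{D_{i+1}}(z,y)\,G_{D_{i+1}}(x,y)
\le C\varphi(k_i)\,b(k_{i+1}),
\]
by Cauchy--Schwarz and \eqref{e.l2}. By \eqref{e.m},
\[
\varphi(k_i)\le\exp(1-2^{i/2}L)\le p(x)\exp(1-2^{i/2}).
\]
Since $b(k_i)\le4^ib(k_0)$, summing over $i$ gives $\sigma^2(x)\le Cp(x)b(k_0)$.
Now apply Lemma~\ref{l.doob}. \qed

\section{Proofs of the occupation lemmas}\label{s.occ}

\subsection{Proof of Lemma~\ref{l.out}}

If $I_1>0$, then $x$ is occupied at some time in $[0,1]$. By Cauchy--Schwarz and
\eqref{e.window},
\[
U(x)^2\le2p(x)\bigl(U(x)^2+\Var I_1\bigr).
\]
When $p(x)\le1/4$ this gives $U(x)^2\le4p(x)\Var I_1$. Apply
Theorem~\ref{t.var}, with $b(k)\le w^2k^2$. \qed

\subsection{Waiting for a walker}

Let $T$ be the first positive time at which a walker reaches $x$.

\begin{lemma}\label{l.wait}
We have $\displaystyle 1-p(x)=\int_0^\infty e^{-\delta}\,\PP(T>\delta)\,d\delta$.
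\end{lemma}

\begin{proof}
The site $x$ is vacant at time $0$ exactly when no walker has reached it since
its last ring. That ring occurs at time $-\delta$ with density $e^{-\delta}$.
Given its time, the state just before it has the stationary law. Until a walker
reaches $x$, the evolution elsewhere depends neither on the state of $x$ nor on
the rings at $x$. So the conditional probability that no walker reaches $x$ in
$(-\delta,0]$ is $\PP(T>\delta)$.
\end{proof}

Let $\rho(D)$ be $\lambda$ times the probability that a walker released in state
$D$ reaches $x$. Then
\begin{equation}\label{e.rho}
r(D)=\rho(D)\,G_D(x,x).
\end{equation}
Put $\Lambda(t)=\int_0^t\rho(A_s)\,ds$. This is the continuous compensator of
the number of walkers that have reached $x$, and $T$ is almost surely finite. So
$\Lambda(T)$ is exponential with mean one. In particular,
\begin{equation}\label{e.exp}
\PP(T>\delta,\ \Lambda(\delta)\ge a)\le e^{-a}\qquad(a\ge0).
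\end{equation}

\subsection{Proof of Lemma~\ref{l.in}}

For $d\ge3$ set $g_*=G(0)$, which bounds $G_{A_t}(x,x)$ at all times. For $d=2$,
Lemma~\ref{l.diag} lets us choose $g_*=C\log R$ so that $G_{A_t}(x,x)\le g_*$
whenever $|A_t|\le\lambda^2$. This last condition fails somewhere in $[0,\delta]$
with probability at most
\[
(1+\lambda\delta)\,\PP(|A|>\lambda^2-1)\le(1+\delta)R^{-2}.
\]
Outside this exceptional event, $\Lambda(\delta)\ge I_\delta/g_*$ by
\eqref{e.rho}.

The function $p\log^4(e/p)$ is bounded on $(0,1]$, so Theorem~\ref{t.var} gives
$\Var I_\delta\le C\delta\,b(h+m)$. Write $U=U(x)$ and let $0<\eta<1$. By
Chebyshev's inequality and \eqref{e.exp},
\[
\PP(T>\delta)\le e^{-(1-\eta)\delta U/g_*}+\min(1,\varepsilon/\delta)
+(1+\delta)R^{-2}\one_{\{d=2\}},
\qquad \varepsilon=\frac{C\,b(h+m)}{\eta^2U^2}.
\]
Lemma~\ref{l.wait} now gives
\begin{equation}\label{e.holes}
1-p(x)\le\frac{g_*}{(1-\eta)U}+\varepsilon\Bigl(2+\log_+\frac1\varepsilon\Bigr)
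+2R^{-2}\one_{\{d=2\}} .
\end{equation}
The right side increases with $\varepsilon$.

The lemma is trivial when $h$ is at most a constant multiple of $\mu$. Otherwise
$U\ge h^2/8$ by Lemma~\ref{l.lower}. Take $\eta=1/2$. The first and last terms
of \eqref{e.holes} are at most $Cw^2/h^2$, and
\[
\varepsilon\le\frac{Cw^2(h+m)^2}{h^4}
\le C\Bigl(\frac{w^2}{h^2}+\frac{\mu^4}{h^4}\Bigr)\le\frac{C\mu^2}{h^2}.
\]
This proves the lemma. \qed

\section{Proofs of the main theorems}\label{s.main}

Theorem~\ref{t.prov} is now established, so $m$ and $\mu$ are both of order $w$.
Lemma~\ref{l.lower}, and Lemma~\ref{l.lip} with $s=2$, give
\begin{equation}\label{e.U}
\gamma(x)-C\le U(x)\le\gamma(x)+Cw(h+w)\qquad(x\in B_R).
\end{equation}
Every walker that reaches $x$ either steps out of $x$ or settles there. Hence
\begin{equation}\label{e.arrive}
\PP(T\le\delta)\le\delta\,(U(x)+1).
\end{equation}

\subsection{Proof of Theorem~\ref{t.profile}}

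For $x\notin B_R$ we have $p(x)=\Delta U(x)\le M(h-1)$, so part i follows from
Theorem~\ref{t.prov}. The upper bound in part ii is Lemma~\ref{l.in}, and is
trivial for $w\le h\le\mu$. For the lower bound, \eqref{e.gamma} and \eqref{e.U}
give $U(x)+1\le Ch^2$. By \eqref{e.arrive}, $\PP(T>\delta)\ge1/2$ for
$\delta\le c/h^2$. Apply Lemma~\ref{l.wait}. \qed

\subsection{Proof of Theorem~\ref{t.holes}}

Let $x\in B_R$ and $h\to\infty$, with no restriction on $h/R$. We claim that
\begin{equation}\label{e.asym}
(1-p(x))\,U(x)\longrightarrow G(0).
\end{equation}
For $d\ge3$ we have $b(h+m)\le Ch\le CU^{1/2}$. So
$\varepsilon\le C\eta^{-2}U^{-3/2}$ in \eqref{e.holes}. As $\eta$ is arbitrary,
the upper limit in \eqref{e.asym} is at most $G(0)$.

For the lower limit, fix $s>0$ and take $\delta=s/U$. Then $\E I_\delta=s$ and
$\Var I_\delta\le Csh/U\to0$. For fixed $K$, all of $x+B_K$ is occupied
throughout $[0,\delta]$ with probability tending to $1$, by
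Theorem~\ref{t.profile} and because $\delta\to0$. On this event
\[
G_{B_K}(0,0)\le G_{A_t}(x,x)\le G(0)\qquad(0\le t\le\delta).
\]
Since $K$ is arbitrary, \eqref{e.rho} shows that $\Lambda(\delta)\to s/G(0)$ in
probability. The event $\Lambda(T)>\Lambda(\delta)$ implies $T>\delta$, so
$\liminf\PP(T>s/U)\ge e^{-s/G(0)}$. By Lemma~\ref{l.wait},
\[
(1-p(x))\,U=\int_0^\infty e^{-s/U}\,\PP(T>s/U)\,ds ,
\]
and Fatou's lemma completes the proof of \eqref{e.asym}. Part i follows from
\eqref{e.U} and the asymptotics of $\gamma$.

For part ii, fix $t>0$ and put $\ell=tR^{d/(2d-2)}=o(R)$. By \eqref{e.U},
$U=\lambda g+O(R^2)$ on $B_R$. So on $B_{2\ell}$, for large $R$, the value
$U(x)$ is of order $\lambda(1+|x|)^{2-d}$. By \eqref{e.asym},
\[
\PP(B_\ell\not\subset A)\le C\ell^{2d-2}/\lambda\le Ct^{2d-2},
\]
which is small when $t$ is small.

In the other direction, let $F=B_{2\ell}\setminus B_\ell$. On $F$ we have
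$U+1\le u$, where $u=C\lambda\ell^{2-d}$. Put $\delta=1/(tu)$. The number of
rings in $F$ during $[-\delta,0]$ is Poisson with mean
$n=|F|\delta\ge ct^{2d-3}$. Call such a ring \emph{repaired} if a walker reaches
its site between the ring and time $0$. Whether this happens does not depend on
the presence of the ring itself. By the Mecke formula and \eqref{e.arrive}, the
expected number of repaired rings is at most $n\delta u=n/t$. If $F\subset A$,
then every ring is repaired. Either there are at most $n/2$ rings, or more than
$n/2$ are repaired. So
\[
\PP(F\subset A)\le\frac4n+\frac2t ,
\]
which is small when $t$ is large. \qed

\subsection{Proof of Theorem~\ref{t.main}}

Summing Theorem~\ref{t.profile}.ii over shells gives
$\E|B_R\setminus A|\le CwR^{d-1}$. Since $\E|A|=\lambda=|B_R|+O(R^{d-1})$, the
upper bound follows. For $d\ge3$, the lower bound follows from
Theorem~\ref{t.profile}.ii applied to a layer of bounded thickness.

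Now let $d=2$. As in the work of Jerison, Levine and Sheffield on IDLA
\cite{JLS3}, we test the cluster against harmonic polynomials. Identify $\Z^2$
with a subset of $\mathbb C$. Let $K=\lfloor R^{1/10}\rfloor$ and $R'=R(1+1/K)$,
and define
\[
f_\theta(z)=1+2\sum_{k=1}^{K}\Bigl(1-\frac kK\Bigr)
\operatorname{Re}\Bigl(\frac{ze^{-i\theta}}{R'}\Bigr)^k .
\]
This is the harmonic extension of a Fej\'er kernel. It is nonnegative for
$|z|\le R'$, and its average over $\theta$ is $1$. Write $f=f_\theta$; all
estimates are uniform in $\theta$.

Sites outside $B_{R'}$ are negligible. They have $h\ge R^{9/10}$, so $|f|$ and
$|\Delta f|$ are at most $\exp(Ch^{1/9}\log h)$ there. Meanwhile $p$ and $U$ are
at most $\exp(-h^{1/3})$, by Theorems~\ref{t.profile} and~\ref{t.prov}. Thus
\begin{equation}\label{e.tail}
\sum_{x\notin B_{R'}}\bigl(1+|x|^2+f^2+|\Delta f|\bigr)\bigl(p^{1/4}+U\bigr)\le1 .
\end{equation}

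For $R-R/K\le a\le R'$, orthogonality gives
\[
\int_{|z|<a}f^2=\pi a^2\Bigl(1+2\sum_{k=1}^K\Bigl(1-\frac kK\Bigr)^2
\frac{(a/R')^{2k}}{k+1}\Bigr),
\]
which is of order $R^2\log R$. For $|z|\le R'+1$ we have $|f|\le CK$ and
$|\nabla f|\le CK^2/R$. So the sum of $f^2$ over $B_a$ differs from this
integral by $O(RK^3)$. Also $p\ge1/2$ on $B_{R-R/K}$. Together with
\eqref{e.tail}, this shows that
\begin{equation}\label{e.pf}
cR^2\log R\le\sum_xp\,f^2\le\sum_xp^{1/4}f^2\le CR^2\log R .
\end{equation}

Since $f$ is harmonic in the plane, Taylor's theorem gives
$|\Delta f|\le CK^5/R^4$ on $B_{R'}$. Summing \eqref{e.balance} against $|x|^2$
gives $\sum_xU=\sum_xp\,|x|^2\le CR^4$. Hence
\begin{equation}\label{e.drift}
\sum_xU\,|\Delta f|\le CK^5\le C\sqrt R .
\end{equation}

Let $Z_t=\sum_{x\in A_t}f(x)-\lambda f(0)$. Its drift is $-Z_t+\beta_t$, where
$\beta_t=\lambda\sum_xG_{A_t}(0,x)\Delta f(x)$. If $N$ is its martingale part,
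then
\[
Z_0=Y+\int_{-\infty}^0e^t\beta_t\,dt,\qquad Y=\int_{-\infty}^0e^t\,dN_t .
\]
By \eqref{e.drift}, $\E|Z_0-Y|\le C\sqrt R$.

The martingale defining $Y$ has total quadratic variation $\sum_xf(x)^2W_x$,
where $W_x$ is the sum of $e^{2t}$ over the times $t\le0$ at which $x$ changes
state. Such changes occur at mean rate $2p(x)$, so $\E W_x=p(x)$. In a unit time
interval, their number is at most one plus twice the number of rings at $x$. It
is zero outside an event of probability $2p(x)$, by \eqref{e.window}. H\"older's
inequality therefore gives $\|W_x\|_2\le Cp(x)^{1/4}$. By \eqref{e.pf} and the
Burkholder--Davis--Gundy inequality,
\[
\E Y^2\ge cR^2\log R,\qquad
\E Y^4\le C\Bigl\|\sum_xf(x)^2W_x\Bigr\|_2^2\le C(R^2\log R)^2 .
\]
It follows that $\E|Y|\ge(\E Y^2)^{3/2}(\E Y^4)^{-1/2}\ge cR\sqrt{\log R}$.

As $\E Y=0$, we have $\E|Y-y|\ge\frac12\E|Y|$ for every constant $y$.
Consequently,
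\[
\E\sum_{x\in A\sd B_R}|f_\theta(x)|\ge
\E\Bigl|\sum_{x\in A}f_\theta(x)-\sum_{x\in B_R}f_\theta(x)\Bigr|
\ge cR\sqrt{\log R}.
\]
Average over $\theta$. By \eqref{e.tail}, the left side becomes at most
$\E|A\sd B_R|+1$. This proves the lower bound for $d=2$. \qed

\appendix
\section{Random walk estimates}

We use the standard bound $\mathbf P_x(S_n=y)\le C(n+1)^{-d/2}$
\cite[Chapter 2]{LL}.

\begin{lemma}\label{l.diag}
For $d\ge2$ and every finite $D$, we have $G_D(x,x)\le C\log(2+|D|)$.
\end{lemma}

\begin{proof}
Choose $N$ of order $1+|D|$ so that $\mathbf P_y(S_N\in D)\le1/2$ for all $y$.
In each block of $N$ steps, the walk makes at most $C\log(2+N)$ expected visits
to $x$. It also leaves $D$ with conditional probability at least $1/2$.
\end{proof}

\begin{lemma}\label{l.l2}
Let $a\ge1$, $x\in B_a$ and $k\ge\max(1,a-|x|)$. Then
\[
\sum_yG_{B_a}(x,y)^2\le
\begin{cases}Ck^2\log(2+a/k),&d=2,\\ Ck,&d\ge3.\end{cases}
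\]
\end{lemma}

\begin{proof}
Let $\tau$ be the exit time from $B_a$. Choose a unit vector $v$ with
$x\cdot v=|x|$. The increments of $S_n\cdot v$ have mean zero and variance
$1/d$, and are bounded by $1$. For $n\ge1$, optional stopping shows that this
walk leaves the interval $(|x|-\sqrt n,\,a)$ at its lower end with probability
at most $Ck/\sqrt n$, and that its mean exit time is at most $Ck\sqrt n$. So
$\mathbf P_x(\tau>n)\le Ck/\sqrt n$. Since $\mathbf E_y\tau\le(a+1)^2$ for all
$y$, the Markov property improves this to
\[
\mathbf P_x(\tau>n)\le Ckn^{-1/2}e^{-cn/a^2}.
\]
By symmetry of the killed transition kernel, the sum in the lemma equals
\[
\sum_{n\ge0}(n+1)\,\mathbf P_x(S_n=x,\ \tau>n).
\]
Cut a path of length $n$ into thirds, and reverse the last third. This bounds
the probability by $C(n+1)^{-d/2}\,\mathbf P_x(\tau>\lfloor n/3\rfloor)^2$. The
sum is therefore at most
\[
C\sum_{n\ge1}n^{1-d/2}\min\Bigl(1,\ \frac{k^2}{n}e^{-cn/a^2}\Bigr),
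\]
which gives both bounds.
\end{proof}

\begin{lemma}\label{l.shell}
For $x\in B_s$ and $a\ge0$,
\[
\sum_{a\le|z|<a+1}G_{B_s}(x,z)\le C(s+1-|x|).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the convex $C^1$ function that vanishes on $(-\infty,a-1]$, has
$\chi''=1$ on $(a-1,a+2)$, and is linear afterwards. Then $0\le\chi'\le3$. The
function $f(z)=\chi(|z|)$ is convex, so $\Delta f\ge0$. On the shell, Taylor's
formula and convexity of the norm give
\[
\Delta f(z)\ge\frac1{4d}\sum_{y\sim z}(|y|-|z|)^2\ge\frac1{4d^2},
\]
because some neighbor $y$ has $|y|-|z|\ge d^{-1/2}$. If $\tau$ is the exit time
from $B_s$, then
\[
\sum_zG_{B_s}(x,z)\Delta f(z)=\mathbf E_xf(S_\tau)-f(x)\le3(s+1-|x|).
\]
The lemma follows.
\end{proof}

\section*{Open questions and variants}

\paragraph{The outermost particle.}
We have shown only that the cluster protrudes by $O(w\log^2R)$. By analogy with
IDLA, we expect the true order to be $\log R$ for $d=2$ and $\sqrt{\log R}$ for
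$d\ge3$.

\paragraph{Holes in the plane.}
For $d=2$ the bounds of Theorem~\ref{t.profile}.ii differ by logarithmic
factors. The steady traffic heuristic suggests a density of order
$h^{-2}\log h$ at large depth $h$.

\paragraph{Other lifetimes.}
The coupling in Lemma~\ref{l.extra} relies on the memoryless property of the
lifetimes. Does Theorem~\ref{t.main} still hold when every particle stays for
exactly one unit of time?

\end{document}
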